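\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\OK}{\mathfrak{o}_K}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Spin}{Spin}
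\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\nr}{nr}

\title[Fundamental coefficients of quaternionic modular forms]{Fundamental Fourier coefficients and the standard $L$-function of quaternionic modular forms on $\SO(8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fourier coefficients of a quaternionic cusp form of level one on the split group $\SO(8)$ are indexed by Bhargava cubes. We prove that such a form is determined by its coefficients of square-free discriminant. For a Hecke eigenform and a cube of square-free discriminant, we then evaluate the Dirichlet series which Johnson-Leung, McGlade, Negrini, Pollack and Roy conjectured to represent the standard $L$-function. The answer involves all characters of a class group, whereas the conjecture involves only the trivial one. This settles the conjecture: in even weight $\ell\ge16$ it holds for an eigenform if and only if that form lies in the quaternionic Maass Spezialschar, and it fails in every even weight $\ell\ge 20$.
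\end{abstract}

\maketitle

\section{Introduction}

The spinor and standard $L$-functions of a Siegel eigenform of degree two were expressed by Andrianov \cite{And74,And79} as Dirichlet series in its Fourier coefficients. Identities of this kind were put in a representation theoretic framework by Piatetski-Shapiro and Rallis \cite{PSR}, and were developed for orthogonal groups by Murase and Sugano \cite{MS}. They are cleanest when the initial Fourier coefficient has fundamental discriminant, and they say nothing about the $L$-function when that coefficient vanishes. One therefore needs non-vanishing theorems to go with them. Zagier \cite{Zag} showed that a Siegel cusp form of degree two is determined by its primitive coefficients, and Saha \cite{Saha} showed that those of square-free discriminant suffice. Saha's theorem was extended to every degree by B\"ocherer and Das \cite{BD}, and to certain Hermitian forms and to higher level by Anamby and Das \cite{AD1,AD2}.

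Quaternionic modular forms are not holomorphic, but by work of Gan--Gross--Savin \cite{GGS}, Wallach \cite{Wal} and Pollack \cite{PolF} they also have numerical Fourier coefficients. In type $D_4$, first studied by Weissman \cite{Wei}, the coefficients $a_\varphi(B)$ are indexed by pairs $B=(T_1,T_2)$ of integral $2\times2$ matrices, that is, by the cubes of Bhargava \cite{Bha}. Pollack \cite{PolSK} constructed a lift of Saito--Kurokawa type from Siegel cusp forms of degree two to quaternionic cusp forms on $\SO(8)$. Johnson-Leung, McGlade, Negrini, Pollack and Roy \cite{JMNPR} described its image, the quaternionic Maass Spezialschar, by linear relations among the $a_\varphi(B)$.

In Section 6 of the same paper, they attached to a cuspidal eigenform $\varphi$ of weight $\ell$ and a cube $B$ the series
\begin{equation}\label{eq:D}
\cD_\varphi(B,s)=\sum_{g}\frac{a_\varphi(Bg)}{(\det g)^{s+\ell-1}},
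\end{equation}
where $g$ runs over the integral $2\times 2$ matrices of positive determinant modulo $\SL_2(\Z)$ on the right. Let $K$ be the imaginary quadratic field determined by the discriminant of $B$, and let $L(s,\varphi)$ be the standard $L$-function, of degree $8$. Their conjecture predicts that, away from finitely many primes,
\begin{equation}\label{eq:conj}
\cD_\varphi(B,s)=a_\varphi(B)\,\frac{L(s,\varphi)}{\zeta(2s)\,\zeta_K(s+1)},
\end{equation}
and they verified it on the Spezialschar. As for non-vanishing, McGlade \cite{McG} recently proved the analogue of Zagier's theorem. For cusp forms he showed that it suffices to use the cubes for which $T_1,T_2$ span a primitive sublattice, and he characterized the Spezialschar in terms of these cubes.

In this article we prove the analogue of Saha's theorem and settle the conjecture. More precisely, we show the following.
\begin{enumerate}
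\item A non-zero quaternionic cusp form of level one has non-zero coefficients for infinitely many square-free discriminants (Theorem \ref{thm:fund}).
\item If $B$ has square-free discriminant and $\chi$ is a character of the class group of $K$, then the $\chi$-components of $\cD_\varphi$ and $a_\varphi$ satisfy
\[
\cD_\varphi(B,\chi,s)=a_\varphi(B,\chi)\,\frac{L(s,\varphi)}{\zeta(2s)\,L(s+1,\chi)},
\]
with no Euler factor omitted (Theorem \ref{thm:series}). By (i), this represents $L(s,\varphi)$ for every cuspidal eigenform.
\item In even weight $\ell\geq16$, the identity \eqref{eq:conj} characterizes the eigenforms in the Spezialschar (Theorem \ref{thm:char}). It fails in every even weight $\ell\ge20$ (Corollary \ref{cor:false}).
\end{enumerate}

Like Saha, we prove (i) by passing through Jacobi forms to half-integral weight and sieving there. The main difficulty is to find a non-zero theta component whose discriminants are prime to its level. We obtain one by using the three copies of $\SL_2$ that act on a cube, together with two more that lie in the stabilizer of $T_1$. The sieve is carried out for arbitrary smooth cuspidal functions, so no archimedean integral has to be evaluated. The difficulty in (ii) is that the unipotent radical is a Heisenberg group. We replace it by two abelian steps, each an identity of Murase--Sugano type. Both steps are computed in the Clifford algebra, by the method of Pollack \cite{PolGJ}, and this also covers $2$ and the primes dividing the discriminant.

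The article is organized as follows. Section \ref{sec:prelim} fixes notation and states the results on quaternionic forms that we use. Section \ref{sec:sl2} contains two non-vanishing results for $\SL_2$ and its double cover, from which we deduce (i) in Section \ref{sec:fund}. The local computation occupies Section \ref{sec:local}. In Section \ref{sec:series} we prove (ii) and (iii).

\section{Quaternionic modular forms, cubes and the Spezialschar}\label{sec:prelim}

We write $\e(x)=e^{2\pi ix}$, and $\psi$ is the character of $\Q\backslash\A$ with $\psi_\infty=\e$. The bilinear form of a quadratic form $q$ is $(x,y)=q(x+y)-q(x)-q(y)$. The binary form $ax^2+bxy+cy^2$ is denoted by $[a,b,c]$.

\subsection{The orthogonal group}
Let $M$ be the lattice of integral $2\times2$ matrices with $q=\det$, and put
\[
L=U_1\oplus U_2\oplus M,
\]
where $U_i=\Z e_i\oplus\Z f_i$ is a hyperbolic plane: $q(e_i)=q(f_i)=0$ and $(e_i,f_i)=1$. Let $G=\SO(L)$, let $G(\R)^0$ be the identity component of $G(\R)$, and let $\Gamma=G(\Z)\cap G(\R)^0$. Then $G(\Q)\backslash G(\A)/G(\widehat\Z)=\Gamma\backslash G(\R)^0$. The group $\Gamma$ is the image of $\Spin(L)$, so quaternionic forms of level one on $\SO(8)$ and on $\Spin(8)$ are the same thing.

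For an isotropic vector $e$ and a vector $v\perp e$, we have the unipotent isometry
\[
u(e,v):x\mapsto x+(v,x)e-(e,x)v-q(v)(e,x)e .
\]
Put $u_i(v)=u(e_i,v)$. The stabilizer of the plane spanned by $e_1,e_2$ has Levi subgroup $\GL_2\times\SO(M)$. Its unipotent radical $\cN$ is generated by the $u_1(v)$ and $u_2(v)$ with $v$ in the span of $M$, and the centre of $\cN$ consists of the $u_1(te_2)$. For $B=(T_1,T_2)\in M_\Q^2$, let $\psi_B$ be the character of $\cN(\Q)\backslash\cN(\A)$ with
\[
\psi_B(u_1(v_1)u_2(v_2))=\psi\big((T_1,v_1)+(T_2,v_2)\big).
\]
If $\mu=(g,h)$ lies in the Levi subgroup, then $\psi_B(\mu x\mu^{-1})=\psi_{B^\mu}(x)$, where $B^\mu=(h^{-1}T_1,h^{-1}T_2)g$. Here $g$ acts on pairs as on row vectors.

\subsection{Fourier coefficients}
A \emph{cube} is an element $B=(T_1,T_2)$ of $M^2$. Its discriminant is that of the binary form
\[
Q_B(x,y)=\det(xT_1+yT_2).
\]
The group $\SL_2(\Z)^3$ acts on cubes: one factor acts by $B\mapsto Bg$, and the other two by left and right multiplication on $M$. These last two map onto $\Gamma_M=\SO(M)\cap\SO(M_\R)^0$. We shall often use the cubes
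\begin{equation}\label{eq:normal}
B(m,n,n',r)=\left(\begin{pmatrix}1&0\\0&m\end{pmatrix},\begin{pmatrix}0&n\\-n'&r\end{pmatrix}\right),
\end{equation}
which have $Q_B=[m,r,nn']$ and discriminant $r^2-4mnn'$.

Let $S_\ell$ be the finite dimensional space of quaternionic cusp forms on $G$ of level one and weight $\ell\ge1$; see \cite[Section 4]{JMNPR} for the definition. Its elements are vector-valued cusp forms, so they are bounded together with all their derivatives. It has a basis of Hecke eigenforms. Put
\[
\varphi_B(x)=\int_{\cN(\Q)\backslash\cN(\A)}\varphi(ux)\psi_B(u)^{-1}\,du .
\]

The real pairs $B$ with $Q_B$ positive definite form two connected components, according to orientation. Only one of these supports Fourier coefficients on $G(\R)^0$, and we call the cubes in it \emph{positive}. Conjugating $M$ by $\operatorname{diag}(1,-1)$ if necessary, we may assume that \eqref{eq:normal} is positive exactly when $m,n,n'>0$ and its discriminant is negative. The theorem of Wallach and Pollack (\cite{Wal,PolF}, \cite[Section 4]{JMNPR}) gives the following. For $\varphi\in S_\ell$, the function $\varphi_B$ vanishes on $G(\R)^0$ unless $B$ is a positive cube, and in that case
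\[
\varphi_B(x)=a_\varphi(B)\,\cW_B(x)\qquad(x\in G(\R)^0).
\]
The functions $\cW_B$ are non-zero, do not depend on $\varphi$, and satisfy
\begin{equation}\label{eq:equiv}
\cW_B(\mu x)=(\det g)^{\ell+1}\,\cW_{B^\mu}(x)\qquad\text{for }\mu=(g,h)\in\GL_2(\R)^0\times\SO(M_\R)^0 .
\end{equation}
In particular $a_\varphi$ is invariant under $\SL_2(\Z)^3$. We set $a_\varphi(B)=0$ if $B$ is not positive.

\begin{defn}
A cube is \emph{fundamental} if it is positive and its discriminant $D$ is square-free. Then $D<0$ and $D\equiv1\bmod4$.
\end{defn}

\begin{prop}[{McGlade \cite[Theorem 1.1]{McG}}]\label{prop:prim}
If $\varphi\in S_\ell$ is non-zero, then $a_\varphi(B)\ne0$ for some cube $B$ whose eight entries have no common divisor.
\end{prop}

\subsection{The Spezialschar}
Let $a_F(Q)$ denote the Fourier coefficients of a Siegel cusp form $F\in S_\ell(\Sp_4(\Z))$. This space is stable under complex conjugation of the coefficients, and we use this to make the maps below linear.

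\begin{prop}\label{prop:lift}
Let $\ell\ge16$ be even.
\begin{enumerate}
\item \textup{(\cite[Theorem 4.1.1]{PolSK})} There is a lift $\theta:S_\ell(\Sp_4(\Z))\to S_\ell$ with $a_{\theta(F)}(B)=a_F(Q_B)$ for all fundamental $B$. Its image is the Spezialschar of \cite{JMNPR}.
\item \textup{(\cite[Theorem 1.2]{JMNPR})} One can attach to each positive definite integral binary form $Q$ a positive cube $B_Q$ with $Q_{B_Q}=Q$, so that for every $\varphi\in S_\ell$ the numbers $a_\varphi(B_Q)$ are the Fourier coefficients of an element of $S_\ell(\Sp_4(\Z))$.
\item \textup{(\cite[Section 1.3 and Appendix A]{JMNPR})} Triality acts on $S_\ell$, permuting the three directions of the cubes. It carries $\theta(F)$ to a form $\theta'(F)$ whose coefficient at a fundamental cube $B(1,n,n',r)$ is $a_F([n,r,n'])$.
\end{enumerate}
\end{prop}

This proposition is needed only for Theorem \ref{thm:char} and Corollary \ref{cor:false}.

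\section{Fourier coefficients on $\SL_2$ and its double cover}\label{sec:sl2}

In this section $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. We use two standard facts. First, $\SL_2(\Z_p)$ is a maximal subgroup of $\SL_2(\Q_p)$. Second, by strong approximation, a continuous function on $\SL_2(\Q)\backslash\SL_2(\A)$ or on $\SL_2(\Q)\backslash\Mp_2(\A)$ is determined by its restriction to the real group.

\begin{lm}\label{lm:coprime}
Let $f$ be a non-constant, bounded, smooth function on $\SL_2(\Z)\backslash\SL_2(\R)$, and let $A\geq2$ be an integer. Then $f$ has a non-zero Fourier coefficient whose index is prime to $A$.
\end{lm}

\begin{proof}
Subtract the mean value and regard $f$ as an adelic function. Let $P_p$ be the average of the right translations by $u(p^{-1}\Z_p)$. On $\SL_2(\R)$, it retains the Fourier coefficients of index divisible by $p$. A function fixed by $P_p$ and by $\SL_2(\Z_p)$ is fixed by $\SL_2(\Q_p)$, and hence is constant. So $1-P_p$ is injective on the $\SL_2(\Z_p)$-invariant functions of mean zero. Operators at different primes commute, and therefore $\prod_{p\mid A}(1-P_p)f\ne0$.
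\end{proof}

Let $\mathcal C$ be the space of smooth, genuine, cuspidal functions on $\SL_2(\Q)\backslash\Mp_2(\A)$ which are fixed by an open subgroup of $\Mp_2(\A_f)$ and have all their derivatives in $L^2$. They need not be automorphic forms. On functions of a fixed level in $\mathcal C$, the supremum norm is bounded by an $L^2$ Sobolev norm. Indeed, the Sobolev inequality loses a factor $y^{1/2}$ at height $y$ in a cusp, and the vanishing of the constant term gains a factor $y^{-1}$ at the cost of one more derivative. For $\xi\in\mathcal C$ and $\alpha\in\Q$, put
\[
\xi_\alpha(g)=\int_{\Q\backslash\A}\xi(u(x)g)\psi(-\alpha x)\,dx\qquad(g\in\Mp_2(\R)).
\]
For odd $p$, we view $\SL_2(\Z_p)$ as a subgroup of $\Mp_2(\Q_p)$. The next statement adapts the sieve of \cite{Saha} to the space $\mathcal C$.

\begin{prop}\label{prop:sieve}
Let $N\ge1$ and let $r$ be prime to $2N$. Let $\xi\in\mathcal C$ be non-zero and fixed by $\SL_2(\Z_p)$ for all $p\nmid 2N$. Suppose that $\xi_\alpha=0$ unless $\alpha=-D/4N$ with $D<0$ and $D\equiv r^2\bmod 4N$. Then $\xi_{-D/4N}\neq0$ for infinitely many square-free $D$.
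\end{prop}

\begin{proof}
Write $\xi=\xi'+\xi''$, where $\xi''$ is the orthogonal projection of $\xi$ to the closed span of the cuspidal theta functions in one variable. The congruence condition on $D$ says that $\xi$ is an eigenvector for right translation by $u(1)\in\Mp_2(\A_f)$, so $\xi'$ and $\xi''$ satisfy the same condition. Thus every $D$ which occurs in them is prime to $2N$ and congruent to $1$ modulo $4$.

The theta functions of the form $tx^2$ have Fourier coefficients only in the square class of $t$. For odd $p$, they include a non-zero $\SL_2(\Z_p)$-fixed vector only if $\val_p t$ is even. Hence $|D|$ is a square for each $D$ occurring in $\xi''$, and then $D\equiv1\bmod 4$ forces $D>0$. It follows that $\xi'\neq0$, and that $\xi'$ and $\xi$ have the same coefficients when $D$ is not a square. It is therefore enough to find infinitely many square-free $D$ occurring in $\xi'$.

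Let $\mathcal C'\subset\mathcal C$ be the orthogonal complement of the theta functions. For $p\nmid2N$, let $E_p$ be the average of the right translations by $u(p^{-2}\Z_p)$. It retains the coefficients with $p^2\mid D$. Suppose that $\eta\in\mathcal C'$ is fixed by $\SL_2(\Z_p)$. Let $t$ be a lift of $\operatorname{diag}(p,p^{-1})$, and let $T_p$ be $p^{-1}$ times the Hecke operator of the double coset of $t$. Of the $p^2+p$ single cosets, $p^2$ are represented by the elements $u(j)t=t\,u(j/p^2)$ with $j$ modulo $p^2$. Writing $\pi$ for right translation, we get
\[
T_p\eta=p\,\pi(t)E_p\eta+p^{-1}\cdot(\text{a sum of $p$ right translates of $\eta$}).
\]
By Waldspurger \cite{Wa80,Wa91}, the eigenvalues of $T_p$ on $\mathcal C'$ are, up to roots of unity, normalized Hecke eigenvalues of cuspidal representations of $\mathrm{PGL}_2(\A)$. By Gelbart and Jacquet \cite{GJ}, these have absolute value at most $2p^{1/4}$. Since $T_p$ preserves the level and commutes with differentiation, it has norm at most $2p^{1/4}$ for each $L^2$ Sobolev norm. Consequently
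\begin{equation}\label{eq:Ep}
\|E_p\eta\|_2\le3p^{-3/4}\|\eta\|_2,\qquad\|E_p\eta\|_\infty\le C_\eta\,p^{-3/4},
\end{equation}
with $C_\eta$ independent of $p$. Moreover $E_p\eta\ne\eta$ if $\eta\neq0$. Otherwise the stabilizer of the genuine vector $\eta$ would map isomorphically onto $\SL_2(\Q_p)$, and the metaplectic cover would split.

Choose $P$ with $\sum_{p>P}9p^{-3/2}\le\frac12$, and put
\[
\eta=\prod_{p\le P,\ p\nmid2N}(1-E_p)\,\xi' .
\]
Then $\eta\ne0$, and $\eta$ is fixed by $\SL_2(\Z_p)$ for $p>P$, $p\nmid 2N$. Let $a_y=\operatorname{diag}(y^{1/2},y^{-1/2})$. Expanding pieces of horocycles become equidistributed, as a consequence of mixing; see \cite{EM}. With the invariant probability measure, Parseval's identity therefore gives, as $y\to0$,
\[
\sum_D|\eta_{-D/4N}(a_y)|^2\to\|\eta\|_2^2,\qquad
\sum_{p^2\mid D}|\eta_{-D/4N}(a_y)|^2\to\|E_p\eta\|_2^2 .
\]
The second sum is zero if $p\le P$ or $p\mid 2N$. For the other $p$, it is at most $C_\eta^2p^{-3/2}$ for every $y$. By dominated convergence and \eqref{eq:Ep},
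\[
\liminf_{y\to0}\sum_{D\text{ square-free}}|\eta_{-D/4N}(a_y)|^2\ge\tfrac12\|\eta\|_2^2>0 .
\]
Each single term tends to $0$, again by equidistribution. So infinitely many square-free $D$ occur in $\eta$, and hence in $\xi'$.
\end{proof}

\section{Fundamental Fourier coefficients}\label{sec:fund}

The goal of this section is the following theorem.

\begin{thm}\label{thm:fund}
Let $\varphi\in S_\ell$ be non-zero. For infinitely many square-free $D<0$, there is a cube $B$ of discriminant $D$ with $a_\varphi(B)\ne0$.
\end{thm}

Throughout the section, $\varphi$ is regarded as a function on $\Gamma\backslash G(\R)^0$.

\subsection{Fixing one face of the cube}
We use the Fourier--Jacobi coefficients of \cite{JMNPR,McG}. Let $y\in M$ be primitive, and put $\Lambda=U_2\oplus M$ and $M'=M\cap y^\perp$. For $T\in M$, define
\begin{align*}
\Psi(x)&=\int_{\Lambda_\R/\Lambda}\varphi(u_1(v)x)\,\e(-(y,v))\,dv,\\
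\Psi_T(x)&=\int_{M'_\R/M'}\Psi(u_2(w)x)\,\e(-(T,w))\,dw .
\end{align*}
The function $\Psi$ is left invariant under the stabilizer of $y$ in $\SO(\Lambda)\cap\Gamma$. The function $\Psi_T$ depends only on $T$ modulo $\Z y$.

\begin{lm}\label{lm:face}
We have $\Psi_T\ne0$ if and only if $a_\varphi(y,T)\ne0$.
\end{lm}

\begin{proof}
Define $I(x)$ like $\Psi_T(x)$, but with $v$ restricted to $(\R e_2\oplus M_\R)/(\Z e_2\oplus M)$. This is a Fourier coefficient along a subgroup of codimension one in $\cN$. Expanding in the remaining direction of $\cN$ gives
\[
I=\sum_{j\in\Z}\varphi_{(y,T+jy)} .
\]
The terms transform by distinct characters of $\cN(\R)$, and $a_\varphi(y,T+jy)=a_\varphi(y,T)$. Hence $I\ne0$ if and only if $a_\varphi(y,T)\ne0$.

Next choose $w_0\in M$ with $(y,w_0)=1$. If we expand in the direction $u_1(tf_2)$ instead, the characters that appear belong to the vectors $y+je_2=u_2(jw_0)y$. Since $u_2(jw_0)\in\Gamma$, we obtain
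\[
I(x)=\sum_{j\in\Z}\Psi_T(u_2(-jw_0)x).
\]
Conversely, $\Psi_T(x)=\int_0^1I(u_1(tf_2)x)\,dt$. This holds because the commutator of $u_1(tf_2)$ and $u_2(w)$ is $u_1(v)$ for some $v\in\R e_2+\R w$, and such a $v$ is orthogonal to $y$. Thus $I\neq0$ if and only if $\Psi_T\ne0$.
\end{proof}

From now on $y=\operatorname{diag}(1,m)$ with $m>0$. Then $M'=U_3\oplus\Z z$, where $U_3$ is the hyperbolic plane with basis $e_3,f_3$ and
\[
e_3=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad f_3=\begin{pmatrix}0&0\\-1&0\end{pmatrix},\qquad z=\begin{pmatrix}1&0\\0&-m\end{pmatrix}.
\]
After changing $T$ by a multiple of $y$, we have $(y,T)=B(m,n,n',r)$ with
\[
n=(T,f_3),\qquad n'=(T,e_3),\qquad r=(T,z).
\]

\begin{lm}\label{lm:good}
There is a cube $B=B(m,n,n',r)$ such that $a_\varphi(B)\ne0$ and $mn'$ is prime to $2r$.
\end{lm}

\begin{proof}
Take the cube given by Proposition \ref{prop:prim}. By the theory of elementary divisors, we can move it by $\SL_2(\Z)^3$ so that $T_1$ is primitive, and then so that it has the shape $B(m,n,n',r)$. Here $m,n,n'>0$.

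The group $\SO(U_2\oplus U_3)$ fixes $y$ and contains two commuting copies of $\SL_2$, with upper unipotent subgroups $u_2(\R f_3)$ and $u_2(\R e_3)$. For fixed $x$, the function $(h_1,h_2)\mapsto\Psi(h_1h_2x)$ is bounded and left invariant under $\SL_2(\Z)^2$. Its Fourier coefficient of index $(n,n')$ is the sum over $r$ of the corresponding functions $\Psi_T$. By Lemma \ref{lm:face}, this coefficient is non-zero for suitable $x$. Apply Lemma \ref{lm:coprime} in the variable $h_1$ and then in the variable $h_2$, and use Lemma \ref{lm:face} once more. We obtain a cube $B=B(m,n,n',r)$ with $a_\varphi(B)\neq0$ in which $m,n,n'$ are pairwise coprime. Let $D$ be its discriminant.

The rest of the argument is Dirichlet's reduction for composition, as in \cite{Bha}. For a column vector $v$, put $Q'_B(v)=\det(T_2v,T_1v)$. This form is unchanged by two of the factors $\SL_2(\Z)$, and right multiplication on $M$ acts on it by change of variables. For our cube, the forms
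\[
Q_B=[m,r,nn'],\qquad Q'_B=[n',-r,mn]
\]
are both primitive. So we may replace $B$ by an equivalent cube for which $m:=Q_B(1,0)$ and $n':=Q'_B(1,0)$ are prime to $2D$ and to each other. The content of the first column of $T_1$ divides both numbers, so this column is primitive. Multiplying on the left, we make it $(1,0)^t$. Now add a multiple of the first column to the second column, and a multiple of $T_1$ to $T_2$. These operations preserve $m$ and $n'$ and bring $B$ to the shape $B(m,n,n',r)$. As $D=r^2-4mnn'$, the integer $mn'$ is prime to $2r$.
\end{proof}

\subsection{Theta decomposition}
Let $(y,T_0)=B(m,n_0,n',r_0)$ be as in Lemma \ref{lm:good}, and put $N=mn'$. Choose $x_0$ with $\Psi_{T_0}(x_0)\neq0$, and replace $\Psi$ by a scalar coordinate for which this remains true.

The stabilizer of $y$ contains a Jacobi group $H\rtimes\SL_2$. The factor $\SL_2$ acts on the plane spanned by $e_2,e_3$, and its upper unipotent subgroup is $u_2(\R f_3)$. The Heisenberg group $H$ is generated by the elements $u_2(\mu z)$ and $[\lambda]:=u(e_3,\lambda z)$, whose commutator is $u_2(\pm2m\lambda\mu e_3)$. Hence
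\[
\Phi(x)=\int_0^1\Psi(u_2(te_3)\,x\,x_0)\,\e(-n't)\,dt\qquad(x\in H(\R)\rtimes\SL_2(\R))
\]
is a function of index $N$, left invariant under $H(\Z)\rtimes\SL_2(\Z)$ and bounded with all its derivatives. Its Fourier coefficient $\Phi_{n,r}(x)$ along $u_2(\R f_3+\R z)$ equals $\Psi_T(xx_0)$, where $(y,T)=B(m,n,n',r)$.

We apply the usual theta decomposition \cite{EZ,BS}. Let $\omega$ be the Schr\"odinger--Weil representation of index $N$ on Schwartz functions $f(t)$. The elements $u_2(bf_3)$ and $u_2(\mu z)$ act through multiplication by $\e(bt^2/4N)$ and $\e(\mu t)$, and $[\lambda]$ acts through translation by $\pm2N\lambda$. For $r\in\Z/2N\Z$ and $g\in\Mp_2(\R)$, put
\[
\vartheta_r(x)=\sum_{t\equiv r\bmod 2N}(\omega(x)f)(t),\qquad
h_r(g)=\int_{H(\Z)\backslash H(\R)}\Phi(xg)\,\overline{\vartheta_r(xg)}\,dx .
\]
The vector $(\vartheta_r)$ transforms under $\Mp_2(\Z)$ by the Weil representation $\rho$ of the finite quadratic module $(\Z/2N\Z,\,r^2/4N)$, so $(h_r)$ transforms by $\overline\rho$. The $L^2$ norm of $x\mapsto\vartheta_r(xg)$ is a constant multiple of $\|\omega(g)f\|_2=\|f\|_2$. Hence the $h_r$ are bounded, and by the same argument so are all their derivatives.

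The exponents in the Fourier expansion of $h_r$ are the numbers $-D/4N$ with $D=r^2-4Nn$. Unfolding the sum over $t$ shows that the corresponding coefficient is a non-zero constant times
\begin{equation}\label{eq:unfold}
\int_\R\Phi_{n,r}([\lambda]g)\,\overline{(\omega([\lambda]g)f)(r)}\,d\lambda .
\end{equation}
By Lemma \ref{lm:face}, it vanishes unless $a_\varphi(B(m,n,n',r))\neq0$.

\begin{proof}[Proof of Theorem \ref{thm:fund}]
Since $\Phi_{n_0,r_0}(1)\ne0$, formula \eqref{eq:unfold} shows that $h_{r_0}\ne0$ when $f$ is a narrow bump function at $r_0$. We fix such an $f$.

The integer $N$ is odd, so $\rho$ is the tensor product of the Weil representations of its parts $\Z/2\Z$ and $\Z/N\Z$. Take $\gamma\in\Mp_2(\Z)$ congruent to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ modulo $4$ and to the identity modulo $N$. It acts trivially on the second factor, and by a non-zero multiple of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ on the first. Thus
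\[
h_{r_0+N}(\gamma g)=c_1h_{r_0}(g)+c_2h_{r_0+N}(g)\qquad\text{with }c_1\neq0,
\]
and so $h_{r_0+N}\ne0$ as well. Let $r$ be whichever of $r_0$ and $r_0+N$ is odd. Then $r$ is prime to $2N$ and $h_r\neq0$.

Only negative $D$ occur in the components of the vector $(h_r)$. Every translate of $h_r$ by $\Mp_2(\Z)$ is a linear combination of these components, so $h_r$ is cuspidal. On the principal congruence subgroup of level $4N$, it transforms by the theta multiplier. It therefore extends to an element of $\mathcal C$ fixed by $\SL_2(\Z_p)$ for all $p\nmid2N$. By Proposition \ref{prop:sieve}, the coefficient \eqref{eq:unfold} is non-zero for infinitely many square-free $D$. For each of them, $B(m,n,n',r)$ is a cube of discriminant $D$ with non-zero coefficient.
\end{proof}

\section{The local identity}\label{sec:local}

In this section $p$ is any prime, and all lattices are over $\Z_p$.

\subsection{A Hecke series in the Clifford algebra}
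Let $\Lambda$ be a lattice with an integral quadratic form which is non-degenerate on $V=\Lambda\otimes\Q_p$, and let $C(\Lambda)$ be its Clifford algebra. The group $\GSpin(V)\subset C^+(V)^\times$ acts on $V$ by conjugation and maps onto $\SO(V)$ with kernel $\Q_p^\times$. Let $\nr$ be the Clifford norm. Each $h\in\SO(V)$ has a lift $\tilde h\in C(\Lambda)\setminus pC(\Lambda)$, unique up to $\Z_p^\times$. Put $\nu(h)=\val\nr(\tilde h)$, and let $\mathcal K_\Lambda$ be the compact open subgroup on which $\nu=0$. For a function $\Phi$ on $\SO(V)/\mathcal K_\Lambda$, define the formal power series
\[
Z_\Lambda(X)\Phi=\sum_gX^{\val\nr(g)}\Phi(g)=\frac1{1-X^2}\sum_{h\in\SO(V)/\mathcal K_\Lambda}X^{\nu(h)}\Phi(h).
\]
Here $g$ runs over $\GSpin(V)\cap C(\Lambda)$ modulo its units on the right. Each coefficient is a finite sum.

We call $\Lambda$ \emph{split} if it is an orthogonal sum of hyperbolic planes and at most one line $\Z_pz$ with $q(z)\in\Z_p^\times$. In that case $\mathcal K_\Lambda=\SO(\Lambda)$ is hyperspecial, also when $p=2$.

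Let $\Lambda_1$ be split of rank $d\geq2$, with span $V_1$, and let $\Lambda=(\Z_pe\oplus\Z_pf)\oplus\Lambda_1$ be its sum with a hyperbolic plane. Let $t\in\SO(V)$ multiply $e$ by $p$, multiply $f$ by $p^{-1}$, and fix $V_1$. The following computation uses the method of \cite{PolGJ}.

\begin{lm}\label{lm:iwasawa}
Let $y\in V_1$, and suppose that $\Phi(u(e,v)x)=\psi((y,v))\Phi(x)$ for all $v\in V_1$. Then
\[
Z_\Lambda(X)\Phi=\sum_{a,b\ge0}\ \sum_h\,p^{bd+\nu(h)}X^{a+b+\nu(h)}\,\Phi(t^{b-a}h),
\]
where $h$ runs over the classes in $\SO(V_1)/\mathcal K_{\Lambda_1}$ such that $y\in p^a(\Lambda_1^\vee\cap h\Lambda_1^\vee)$.
\end{lm}

\begin{proof}
We first show that, for $h\in\SO(V_1)$,
\begin{equation}\label{eq:lattice}
\{v\in V_1: v\tilde h\in C(\Lambda_1)\}=\Lambda_1+h\Lambda_1,\qquad[\Lambda_1+h\Lambda_1:h\Lambda_1]=p^{\nu(h)} .
\end{equation}
By the Cartan decomposition, we may assume that $he_i=p^{a_i}e_i$ and $hf_i=p^{-a_i}f_i$ with $a_i\ge0$, where the $e_i,f_i$ are hyperbolic pairs spanning the hyperbolic part of $\Lambda_1$. Then $\tilde h=\prod_i\tilde h_i$ with $\tilde h_i=p^{a_i}e_if_i+f_ie_i$. We have $e_i\tilde h_i=e_i$ and $f_i\tilde h_i=p^{a_i}f_i$. So for $v=\sum(x_ie_i+y_if_i)+cz$,
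\[
v\tilde h=\sum_i(x_ie_i+p^{a_i}y_if_i)\prod_{j\ne i}\tilde h_j+cz\tilde h ,
\]
where the last term is absent if $d$ is even. The elements $e_i,f_i,e_if_i,f_ie_i$ form a basis of the Clifford algebra of the $i$-th plane. Hence $v\tilde h$ is integral exactly when $c$ and all the $x_i$ and $p^{a_i}y_i$ are integral. Since $\nu(h)=\sum a_i$, this proves \eqref{eq:lattice}.

The element $1+ev$ lifts $u(e,v)$. By the Iwasawa decomposition, the cosets of the integral units in $\GSpin(V)$ are represented by
\[
g=(1+ev)(p^bef+p^afe)\tilde h=p^bef\,\tilde h+p^afe\,\tilde h+p^ae\,v\tilde h,
\]
with $a,b\in\Z$, $h\in\SO(V_1)/\mathcal K_{\Lambda_1}$ and $v\in V_1/p^{b-a}h\Lambda_1$. This element maps to $u(e,v)t^{b-a}h$, and $\val\nr(g)=a+b+\nu(h)$. By \eqref{eq:lattice}, it is integral if and only if $a,b\ge0$ and $v\in p^{-a}(\Lambda_1+h\Lambda_1)$. There are $p^{bd+\nu(h)}$ such classes $v$. Their total contribution is zero unless $\psi((y,\cdot))$ is trivial on this lattice, and that is the stated condition on $h$.
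\end{proof}

If $\alpha_1,\dots,\alpha_4$ are Satake parameters for $G(\Q_p)$, put
\[
L_p(Y)=\prod_{i=1}^4(1-\alpha_iY)^{-1}(1-\alpha_i^{-1}Y)^{-1}.
\]
For an eigenform $\varphi$, we then have $L(s,\varphi)=\prod_pL_p(p^{-s})$. Both parts of the next corollary are identities of the kind proved in \cite{MS}.

\begin{cor}\label{cor:steps}\leavevmode
\begin{enumerate}
\item If $\Phi$ is a Hecke eigenfunction on $G(\Q_p)/G(\Z_p)$, then
\[
Z_{L\otimes\Z_p}(p^{-3}Y)\Phi=(1-p^{-4}Y^2)(1-p^{-2}Y^2)(1-Y^2)\,L_p(Y)\,\Phi(1).
\]
\item In the situation of Lemma \ref{lm:iwasawa}, suppose that $y$ is primitive in $\Lambda_1^\vee$, that $q(y)\ne0$, and that $\mathcal K_{\Lambda_1}$ is transitive on the vectors of norm $q(y)$ in $\Lambda_1^\vee$. Put $\Lambda_0=\Lambda_1\cap y^\perp$ and $\Phi_j(h)=\Phi(ht^j)$ for $h\in\SO(\Lambda_0\otimes\Q_p)$. Then
\[
Z_\Lambda(X)\Phi=(1-p^2X^2)\sum_{j\ge0}(p^dX)^j\,Z_{\Lambda_0}(pX)\Phi_j .
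\]
\end{enumerate}
\end{cor}

\begin{proof}
(i) The eigenvalue can be computed on the spherical vector of an unramified principal series. For this vector we have $y=0$ and $\Phi(t^jh)=(p^{-d/2}\alpha)^j\Phi(h)$, where $\alpha$ is the first Satake parameter. The lemma gives
\[
Z_\Lambda(X)\Phi=\frac{1-p^2X^2}{(1-\alpha p^{d/2}X)(1-\alpha^{-1}p^{d/2}X)}\,Z_{\Lambda_1}(pX)\Phi .
\]
Apply this for $d=6,4,2$. The series of the remaining hyperbolic plane is $(1-\alpha_4Y)^{-1}(1-\alpha_4^{-1}Y)^{-1}\Phi(1)$.

(ii) Primitivity of $y$ forces $a=0$, and the condition on $h$ becomes $h^{-1}y\in\Lambda_1^\vee$. By transitivity, the class of $h$ then has a representative fixing $y$. Since $\Lambda_0$ is a direct summand of $\Lambda_1$ as a module, we have $C(\Lambda_1)\cap C(\Lambda_0\otimes\Q_p)=C(\Lambda_0)$. So the functions $\nu$ for $\Lambda_0$ and $\Lambda_1$ agree on $\SO(\Lambda_0\otimes\Q_p)$, and the sum over $h$ is a sum over $\SO(\Lambda_0\otimes\Q_p)/\mathcal K_{\Lambda_0}$.
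\end{proof}

\subsection{Fourier coefficients along the Heisenberg group}
Let $B=(T_1,T_2)$ be a fundamental cube of discriminant $D$, and let $K=\Q(\sqrt D)$. The span of $T_1,T_2$ is primitive in the unimodular lattice $M$, so its orthogonal complement $M_B$ also has discriminant $D$. Hence $C^+(M_B)=\OK$ and $\GSpin(M_B\otimes\Q)=K^\times$. In this way $K_p^\times=(K\otimes\Q_p)^\times$ acts on $M\otimes\Q_p$, fixing $T_1$ and $T_2$. Its units preserve $M\otimes\Z_p$.

\begin{lm}\label{lm:orbit}
Suppose that $m=q(T_1)$ is a $p$-adic unit. Then $M'=(M\otimes\Z_p)\cap T_1^\perp$ is split. The projection $y'$ of $T_2$ to $T_1^\perp$ is primitive in $M'^\vee$, and $\mathcal K_{M'}$ is transitive on the vectors of norm $q(y')=-D/4m$ in $M'^\vee$.
\end{lm}

\begin{proof}
We may take $T_1=\operatorname{diag}(1,m)$, so that $M'$ has the basis $e_3,f_3,z$ with $q(z)=-m$. The map
\[
x_1e_3+x_2f_3+\frac{c}{2m}z\longmapsto[mx_1,c,x_2]
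\]
identifies $M'^\vee$ with the lattice of binary forms over $\Z_p$, and $-4mq$ with the discriminant. The group $\GL_2(\Z_p)$ acts through $\mathcal K_{M'}$, by substitution followed by division by the determinant. A form of square-free discriminant $D$ is primitive. It therefore represents a unit, and so is equivalent under this action to $[1,1,(1-D)/4]$.
\end{proof}

\begin{prop}\label{prop:local}
Let $W$ be a Hecke eigenfunction on $G(\Q_p)/G(\Z_p)$ such that $W(ux)=\psi_B(u)W(x)$ for all $u\in\cN(\Q_p)$. Then
\[
(1-Y^2)\,L_p(Y)\,W(1)=\sum_g\sum_\tau(p^2Y)^{\val\det g}\,(p^{-1}Y)^{\val\nr(\tau)}\,W(g\tau).
\]
Here $g$ runs over the integral matrices in $\GL_2(\Q_p)/\GL_2(\Z_p)$, and $\tau$ over the integral elements of $K_p^\times$ modulo units.
\end{prop}

\begin{proof}
The assertion is unchanged if, for $\gamma\in\SL_2(\Z)$, we replace $B$ by $B\gamma$ and $W(x)$ by $W(\gamma x)$. Since $Q_B$ is primitive, we may therefore assume that $q(T_1)$ is a unit. Put
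\[
\Phi(x)=\int_{\Q_p}W\left(\begin{pmatrix}1&b\\0&1\end{pmatrix}x\right)db ,
\]
where the matrix, taken in the Levi subgroup, is $u_1(bf_2)$. The integrand vanishes unless $T_2+bT_1$ lies in a lattice depending on $x$, so the integral is a finite sum. Thus $\Phi$ is a Hecke eigenfunction with the same eigenvalues as $W$. Write $\Lambda_1=(U_2\oplus M)\otimes\Z_p$. Then
\begin{align*}
\Phi(u_1(v)x)&=\psi((T_1,v))\,\Phi(x)&&(v\in\Lambda_1\otimes\Q_p),\\
\Phi(u_2(w)x)&=\psi((y',w))\,\Phi(x)&&(w\in M'\otimes\Q_p).
\end{align*}
The first relation holds because the $u_1(v)$ commute with one another. The second holds because $(T_2+bT_1,w)=(y',w)$ for every $b$.

Let $j,k\ge0$ and $\tau\in K_p^\times$. The value $W(g\tau)$ is zero unless $Bg$ is integral, and $T_1$ is primitive. Hence
\begin{equation}\label{eq:PhiW}
\Phi\left(\begin{pmatrix}p^j&0\\0&p^k\end{pmatrix}\tau\right)=p^{k-j}\sum_{b\bmod p^j}W\left(\begin{pmatrix}p^j&b\\0&p^k\end{pmatrix}\tau\right).
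\end{equation}
In particular $\Phi(1)=W(1)$.

We now apply Corollary \ref{cor:steps}(ii) twice. First take $\Lambda_1$ and the vector $T_1$, with $d=6$ and $X=p^{-3}Y$. The hypothesis holds because vectors of unit norm are primitive, and primitive vectors of equal norm in a sum of three hyperbolic planes form a single orbit. The complement of $T_1$ is $(U_2\otimes\Z_p)\oplus M'$. Next take $M'$ and the vector $y'$, with $d=3$ and $X=p^{-2}Y$. Here the hypothesis is Lemma \ref{lm:orbit}, and the complement is $M_B\otimes\Z_p$. We find that $Z_{L\otimes\Z_p}(p^{-3}Y)\Phi$ equals
\[
(1-p^{-4}Y^2)(1-p^{-2}Y^2)\sum_{j,k\geq0}\sum_\tau(p^3Y)^j(pY)^k(p^{-1}Y)^{\val\nr(\tau)}\,\Phi\left(\begin{pmatrix}p^j&0\\0&p^k\end{pmatrix}\tau\right).
\]
Insert \eqref{eq:PhiW}, noting that $(p^3Y)^j(pY)^kp^{k-j}=(p^2Y)^{j+k}$. The matrices on the right of \eqref{eq:PhiW} represent each class $g$ exactly once. Comparison with Corollary \ref{cor:steps}(i) completes the proof.
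\end{proof}

\section{The Dirichlet series}\label{sec:series}

\subsection{The class group}
We keep the fundamental cube $B$ and the field $K$. Let $\tau$ be a finite idele of $K$. Since $\GL_2(\A_f)=\GL_2^+(\Q)\GL_2(\widehat\Z)$, the image of $\tau$ in $\SO(M\otimes\A_f)$ can be written as $\gamma\kappa$, with $\gamma\in\SO(M_\Q)\cap\SO(M_\R)^0$ and $\kappa\in\SO(M\otimes\widehat\Z)$. Then $\gamma^{-1}B=\kappa B$ is a positive cube with the same form $Q_B$. Its $\Gamma_M$-orbit depends only on the class $c\in\Cl(K)$ of $\tau$, and we denote it by $c\cdot B$. The next lemma is part of Bhargava's composition law \cite{Bha}. We include the short proof in the present notation.

\begin{lm}\label{lm:trans}
Every positive cube $B'$ with $Q_{B'}=Q_B$ lies in one of the orbits $c\cdot B$.
\end{lm}

\begin{proof}
By Witt's theorem, $B'=\gamma^{-1}B$ for some $\gamma\in\SO(M_\Q)$. Both cubes are positive, so $\gamma\in\SO(M_\R)^0$. We claim that for each $p$ there is $\kappa_p\in\SO(M\otimes\Z_p)$ with $B'=\kappa_pB$. To see this, we may assume that $q(T_1)$ is a unit. Multiplying by an element of $\SL_2(\Z_p)$, we arrange that $T_1'=T_1$. Lemma \ref{lm:orbit} then moves $T_2$ to $T_2'$ by an element of $\mathcal K_{M'}$. That element is conjugation by a unit of $C^+(M')$, so it fixes $T_1$ and preserves $M\otimes\Z_p$. This proves the claim. Now $(\gamma\kappa_p)_p$ fixes $B$, so it is the image of an idele of $K$.
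\end{proof}

For a character $\chi$ of $\Cl(K)$, put
\[
a_\varphi(B,\chi)=\sum_{c}\overline{\chi(c)}\,a_\varphi(c\cdot B),\qquad
\cD_\varphi(B,\chi,s)=\sum_{c}\overline{\chi(c)}\,\cD_\varphi(c\cdot B,s).
\]

\begin{thm}\label{thm:series}
Let $\varphi\in S_\ell$ be a Hecke eigenform, $B$ a fundamental cube, and $\chi$ a character of $\Cl(K)$. For $\operatorname{Re}s>4$,
\[
\cD_\varphi(B,\chi,s)=a_\varphi(B,\chi)\,\frac{L(s,\varphi)}{\zeta(2s)\,L(s+1,\chi)} .
\]
For infinitely many fields $K$, one can choose $B$ and $\chi$ with $a_\varphi(B,\chi)\neq0$.
\end{thm}

\begin{proof}
Let $g$ be an integral matrix of positive determinant, with finite adelic component $g_f$. Let $\tau$ be an idele of class $c$, with image $\gamma\kappa$ as above. Left invariance of $\varphi$ under the rational element $(g,\gamma)$, together with \eqref{eq:equiv}, gives
\begin{equation}\label{eq:classical}
\varphi_B(g_f\,\tau\,x)=(\det g)^{-\ell-1}\,a_\varphi\big((c\cdot B)g\big)\,\cW_B(x)\qquad(x\in G(\R)^0).
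\end{equation}
Choose $x$ with $\cW_B(x)\neq0$. The function $h\mapsto\varphi_B(\tau hx)$ on $G(\A_f)$ transforms under $\cN(\A_f)$ by $\psi_B$, because $\tau$ fixes $B$. Apply Proposition \ref{prop:local} to it, with $Y=p^{-s}$, successively at the primes of a finite set. Since $\varphi_B$ is bounded, the resulting sums are dominated by a multiple of $\zeta(\sigma-2)\zeta(\sigma-3)\zeta_K(\sigma+1)$, where $\sigma=\operatorname{Re}s>4$. So we may let the set exhaust the primes. Using \eqref{eq:classical}, we obtain
\begin{equation}\label{eq:main}
a_\varphi(c\cdot B)\,\frac{L(s,\varphi)}{\zeta(2s)}=\sum_{\fa}\frac{\cD_\varphi\big((c[\fa])\cdot B,s\big)}{(\mathrm N\fa)^{s+1}},
\end{equation}
where $\fa$ runs over the non-zero ideals of $\OK$. Multiplying by $\overline{\chi(c)}$ and summing over $c$ gives the formula. The last assertion follows from Theorem \ref{thm:fund}, since $a_\varphi(B)$ is the average over $\chi$ of the numbers $a_\varphi(B,\chi)$.
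\end{proof}

\subsection{Characterization of the Spezialschar}
We say that \eqref{eq:conj} holds \emph{away from finitely many primes} if the two Dirichlet series have the same coefficients at all integers prime to some fixed integer, which may depend on $\varphi$ and $B$.

\begin{thm}\label{thm:char}
Let $\ell\ge16$ be even and let $\varphi\in S_\ell$. The following are equivalent.
\begin{enumerate}
\item The form $\varphi$ lies in the Spezialschar.
\item For fundamental cubes $B$, the coefficient $a_\varphi(B)$ depends only on $Q_B$.
\end{enumerate}
If $\varphi$ is a Hecke eigenform, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item For every fundamental cube $B$, the identity \eqref{eq:conj} holds away from finitely many primes.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:lift}(i) shows that (i) implies (ii). Assume (ii), and let $F$ be the Siegel cusp form with $a_F(Q)=a_\varphi(B_Q)$ given by Proposition \ref{prop:lift}(ii). The coefficients of $\varphi-\theta(F)$ vanish at all fundamental cubes. By Theorem \ref{thm:fund}, $\varphi=\theta(F)$.

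Now let $\varphi$ be an eigenform. If (ii) holds, then $a_\varphi(B,\chi)=0$ for every non-trivial $\chi$. Averaging Theorem \ref{thm:series} over $\chi$ gives \eqref{eq:conj}, with all Euler factors.

Finally assume (iii). Let $B$ be fundamental, and let $p=\fp\overline\fp$ be a large prime which splits in $K$. Write $d_p$ and $\lambda_p$ for the coefficients of $p^{-s}$ in $\cD_\varphi(B,s)$ and $L(s,\varphi)$. Then \eqref{eq:conj} and \eqref{eq:main} give, respectively,
\[
\lambda_p\,a_\varphi(B)=d_p+\frac{2a_\varphi(B)}{p},\qquad
\lambda_p\,a_\varphi(B)=d_p+\frac{a_\varphi([\fp]\cdot B)+a_\varphi([\overline\fp]\cdot B)}{p}.
\]
Every ideal class contains infinitely many split primes. Hence
\[
a_\varphi(c\cdot B)+a_\varphi(c^{-1}\cdot B)=2a_\varphi(B)\qquad\text{for all }c\in\Cl(K).
\]
Fix a form $Q$ of square-free discriminant. By Lemma \ref{lm:trans}, the positive cubes with $Q_B=Q$ form finitely many $\Gamma_M$-orbits, and each of them is reached from any one such $B$ as some $c\cdot B$. Choose $B$ with $\operatorname{Re}a_\varphi(B)$ maximal. The last relation shows that $\operatorname{Re}a_\varphi$ is constant on these orbits. The same argument applies to $\operatorname{Im}a_\varphi$, and (ii) follows.
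\end{proof}

\begin{cor}\label{cor:false}
For every even $\ell\ge20$, there are a Hecke eigenform $\varphi\in S_\ell$ and a fundamental cube $B$ for which \eqref{eq:conj} is false, whichever finite set of primes is removed.
\end{cor}

\begin{proof}
In these weights there is a form $F\in S_\ell(\Sp_4(\Z))$ outside the classical Maass space, by the known dimensions of the two spaces; see \cite[\S6]{EZ}. Suppose that $\theta'(F)$ lies in the Spezialschar. The forms $[1,r,nn']$ of a given discriminant are all equivalent. So Proposition \ref{prop:lift}(iii) shows that, for forms $Q$ of square-free discriminant, $a_F(Q)$ depends only on the discriminant.

Let $F_1$ be the classical Maass lift of the first Fourier--Jacobi coefficient of $F$. Then all coefficients of $F-F_1$ of square-free discriminant vanish. By Saha's theorem \cite{Saha}, $F=F_1$, which is a contradiction. Thus the Spezialschar is a proper subspace of $S_\ell$. Since eigenforms span $S_\ell$, one of them lies outside it, and Theorem \ref{thm:char} applies to that eigenform.
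\end{proof}

\begin{remark}
The equivalence of (i) and (ii) in Theorem \ref{thm:char} sharpens McGlade's characterization \cite{McG}, which requires (ii) for all cubes spanning a primitive sublattice of $M$. The equivalence of (ii) and (iii) does not use Proposition \ref{prop:lift}, and so it holds in every weight.
\end{remark}

\end{document}
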